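\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\pr}[1]{\textnormal{\textsc{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Lowering the Edge Density in the Planted Clique Conjecture}
\author{Claude}
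\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planted clique conjecture is usually made at edge density $1/2$, and adding
random edges carries it to every higher density. Hajek, Wu and Xu asked in 2015
whether it also carries to lower densities. We prove that hardness moves downward
in two senses.

First, the conjecture at density $1/2$ implies that, for every constant $p$, one can
sample $N$-vertex graphs that contain a clique of size $N^{p/2}$ and are
computationally indistinguishable from $\mG(N,p)$. This rules out efficient
certification, and efficient detection by any monotone test, at every density. We
also show unconditionally that the hardness of certifying the absence of
polynomial-size cliques holds at one constant density if and only if it holds at all
of them.

Second, for the standard planted distribution and unrestricted tests, the conjecture
at density $1/2$ implies a statistical-computational gap at every density
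$p\in[1/8,1/2)$. For example, in $\mG(N,1/4)$ exhaustive search detects planted
cliques of size $(1+\epsilon)\log_2N$, while polynomial-time tests fail at size
$4.8\log_2N$.

The proofs plant a clique inside a planted dense subgraph and then conceal that
subgraph by rejection sampling on neighborhoods. They do not give the full
implication: the case of unrestricted tests and polynomial-size cliques remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

The planted clique problem asks for a test between an Erd\H{o}s--R\'enyi graph
$\mG(n,p)$ and the same graph with a clique added on $k$ random vertices
\cite{Jer92,Kuc95}. For constant $p$, exhaustive search works once
$k\ge(2+\epsilon)\log_{1/p}n$, but the known polynomial-time algorithms need
$k=\Omega(\sqrt n)$ \cite{AKS98}. The conjecture that this gap is real underlies
lower bounds for testing $k$-wise independence \cite{AAK07}, finding good Nash
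equilibria \cite{HK11}, sparse PCA \cite{BR13} and biclustering \cite{MW15}.

There is one such conjecture for each $p$. Adding random edges shows that it can only
get stronger as $p$ decreases. The familiar version has $p=1/2$, yet the lower bounds
for community detection in \cite{HWX15} assume it for all constant $p$, as do some of
the lower bounds for submatrix detection in \cite{BBH19}. Hajek, Wu and Xu posed the
resulting problem explicitly \cite[Section 1.2]{HWX15}.

\begin{question}\label{q:main}
Does hardness of planted clique at density $1/2$ imply hardness at a fixed density
$p<1/2$?
\end{question}

The difficulty is that a reduction must delete edges, and it does not know which edges
belong to the clique. Deleting them at random turns the clique into a dense subgraph
whose own cliques have only logarithmic size, and the result does not have the planted
clique distribution.

We answer Question~\ref{q:main} affirmatively in two settings. The first is
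certification, where the algorithm must prove that a random graph has no large clique,
together with detection by monotone tests. Here we reach every constant density and
cliques of polynomial size, with a loss in the exponent. The second is ordinary
detection with no restriction on the test. Here we reach densities $p\ge1/8$ and
logarithmic cliques that exceed the statistical threshold by a constant factor. We do
not prove the conjecture at density $p$ in its full strength, which concerns all tests
and all $k\le n^{1/2-\epsilon}$. As far as we know, none of our conclusions was
previously derived from the conjecture at density $1/2$.

Several earlier works are close to ours. Hirahara and Shimizu \cite{HS23,HS24} proved
that many search and decision forms of the conjecture are equivalent, by embedding
instances in larger random graphs and by passing to induced subgraphs. Nagda and
Raghavendra \cite{NR25} used the conjecture to construct alternative planted
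distributions that are much harder to tell from $\mG(n,1/2)$. These reductions
preserve the edge density. Graph products do lower the density while keeping a clique,
and they have been applied to hardness of approximation \cite{AAM11,MRS21} and to
cryptography \cite{GHJS25}. However, they map a random graph to a structured graph
rather than to $\mG(N,p)$. Bresler and Jiang \cite{BJ23} proved lower bounds for
refuting dense subgraphs under a secret leakage form of the conjecture. Our
certification problem is the clique case of the dense-versus-random problem of
\cite{BCC10}.

\subsection{Techniques for Changing the Density}

Two instances of density $1/2$ with the same hidden clique would intersect in an
instance of density $1/4$, but we know no way to make the second instance from the
first. We avoid this by using the conjecture several times, with a fresh secret each
time.
\begin{itemize}
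\item \textbf{Nested planting.} In a graph of density $1/4$ we plant a subgraph of
density $1/2$, and inside that subgraph we plant a clique. The clique is undetectable
even if the location of the subgraph is known. Once the clique is removed, the subgraph
is undetectable too. This is a hybrid argument in the sense of \cite{GM84}, and it can
be repeated.
\item \textbf{Absorbing the intermediate subgraph.} Nested planting does not give the
standard distribution, because the clique is surrounded by vertices that are adjacent
to half of it. If the clique is small enough, a standard instance already contains many
such vertices by chance. We select them by rejection sampling, so that their
neighborhoods have almost exactly the required law, and use the conjecture once more to
plant the edges among them.
\end{itemize}
The second step adapts two tools of Brennan, Bresler and Huleihel \cite{BBH19}:
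rejection sampling with a truncated likelihood ratio between product measures, and a
$\chi^2$ bound for hiding a few altered coordinates among many. We prove the versions
that we need.

\subsection{Outline of the Paper}

Section~\ref{sec:defs} defines the problems and assumptions, and
Section~\ref{sec:results} states the results. Section~\ref{sec:prelim} collects basic
facts about reductions. Section~\ref{sec:nested} develops nested planting and treats
certification and monotone tests. Section~\ref{sec:absorb} gives the reduction to the
standard distribution, and Section~\ref{sec:barriers} derives lower bounds from it.
Section~\ref{sec:open} explains where the method stops.

\subsection{Notation}

We write $\mG(n,k,q,p)$ for the following random graph on $[n]=\{1,\dots,n\}$. A set
of $k$ vertices is chosen uniformly. Pairs inside it are edges with probability $q$,
and all other pairs are edges with probability $p$, independently. The planted clique
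distribution is $\mG(n,k,p)=\mG(n,k,1,p)$. Total variation distance is $\TV$, and
\[
d(x\|y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}.
\]
For a randomized map $\mA$, the law of its output on an input from $\mu$ is
$\mA(\mu)$. Densities are constants. We assume, as is customary, that an algorithm can
toss a coin of any specified bias.

\section{Clique Problems and Hardness Assumptions}\label{sec:defs}

\subsection{Detection}

For distributions $\mu,\nu$ on $n$-vertex graphs, let $\Adv_s(\mu,\nu)$ be the largest
value of $|\bP_\mu[\phi=1]-\bP_\nu[\phi=1]|$ over randomized circuits $\phi$ of size at
most $s$.

\begin{definition}[Indistinguishability]
Let $\mu$ and $\nu$ be sequences of distributions on graphs whose common number of
vertices $n$ tends to infinity. We write $\mu\approx\nu$ if
$\Adv_{n^C}(\mu,\nu)\to0$ for every constant $C$.
\end{definition}

Thus $\mu\approx\nu$ says that every polynomial-size test has Type I$+$II error
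$1-o(1)$. For $a\in(0,1)$ and $\delta\in(0,1/2)$, let $\pr{pc}(a,\delta)$ be the
statement that, for every constant $C$,
\[
\max_{k\le n^\delta}\ \Adv_{n^C}\big(\mG(n,k,a),\,\mG(n,a)\big)\to0
\qquad\text{as } n\to\infty .
\]

\begin{conjecture}[\pr{pc} Conjecture at Density $a$]
The statement $\pr{pc}(a,\delta)$ holds for every $\delta\in(0,1/2)$.
\end{conjecture}

This is Hypothesis 1 of \cite{HWX15}, with sequences of tests modeled as circuit
families.

\subsection{Monotone Tests and Certification}

A test is \emph{monotone} if adding an edge never decreases the probability that it
outputs $1$, meaning ``planted''. This restricts only the function computed, and the
circuit may use any gates. Examples are thresholds on subgraph counts, on the largest
adjacency eigenvalue, and on the standard semidefinite relaxations of the clique number.

A \emph{$k$-certifier} is a deterministic circuit on $n$-vertex graphs that outputs $0$
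on every graph containing a $k$-clique. An output of $1$ therefore proves that there is
no $k$-clique. Its \emph{success at density $p$} is the probability that it outputs $1$
on $\mG(n,p)$.

\begin{definition}[Certification Exponent]
Call $\delta\in(0,1)$ \emph{hard at density $p$} if, for every $C$, the largest success
at density $p$ of an $\lfloor n^\delta\rfloor$-certifier of size $n^C$ tends to $0$.
Let $\rho(p)$ be the supremum of the hard $\delta$, with $\rho(p)=0$ if there are none.
\end{definition}

A $k$-certifier is also a $k'$-certifier for every $k'\ge k$, so every positive
$\delta<\rho(p)$ is hard. The spectral bound gives $\rho(p)\le1/2$.

\section{Summary of Results}\label{sec:results}

\subsection{Polynomial-Size Cliques at Every Density}

Our first result hides a large clique at any constant density, given hardness at any
one density.

\begin{theorem}[Hidden Cliques at Every Density]\label{thm:nested}
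Assume $\pr{pc}(a,\delta)$. Let $p\in(0,1)$ and let $r$ be a positive integer with
$a^r\le p$. There are $k=(1-o(1))N^{\delta^r}$ and a polynomial-time samplable
distribution $\mN$ on $N$-vertex graphs such that:
\begin{enumerate}
\item $\mN\approx\mG(N,p)$;
\item a sample of $\mN$ can be obtained from a sample of $\mG(N,k,p)$ by adding edges,
all inside one set of at most $N^\delta$ vertices.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:monotone}
Assume the \pr{pc} conjecture at density $1/2$. Let $p\in(0,1)$ and $k\le N^{p/2}$.
\begin{enumerate}
\item Every monotone polynomial-size test between $\mG(N,p)$ and $\mG(N,k,p)$ has
Type I$+$II error at least $1-o(1)$.
\item Every polynomial-size $k$-certifier has success $o(1)$ at density $p$.
\end{enumerate}
\end{corollary}

For certification there is also an equivalence, which needs no assumption.

\begin{theorem}[Density Independence of Certification]\label{thm:cert}
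The function $\rho$ is nondecreasing, and $\rho(pq)\ge\rho(p)\rho(q)$ for all
$p,q\in(0,1)$. Consequently, $\rho(p)>0$ for one $p\in(0,1)$ if and only if $\rho(p)>0$
for all $p\in(0,1)$.
\end{theorem}

\subsection{A Gap for the Standard Detection Problem}

The last result places no restriction on the test. Define
\[
\theta(p)=
\begin{cases}
4p(1-p) & \text{if } 1/4\le p<1/2,\\
32p^2(1-p)(1-2p) & \text{if } 1/8\le p<1/4.
\end{cases}
\]

\begin{theorem}[Hardness of Detection Below Density $1/2$]\label{thm:detect}
Assume the \pr{pc} conjecture at density $1/2$, and let $p\in[1/8,1/2)$. If
$K=(c+o(1))\ln N$ for a constant $0<c<2/\ln(1/\theta(p))$, then
\[
\mG(N,K,p)\approx\mG(N,p).
\]
For $p\ge1/4$ it suffices to assume $\pr{pc}(1/2,\delta)$ for a single $\delta>0$.
\end{theorem}

Exhaustive search solves the problem when $c>2/\ln(1/p)$, since $\mG(N,p)$ then has no
$K$-clique with high probability. We have $\theta(p)>p$ throughout $[1/8,1/2)$: the
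ratio $\theta(p)/p$ is at least $2$ in the first case and at least $3/2$ in the second.
Each of these densities therefore has a range of clique sizes in which detection is
possible but hard. The table gives its endpoints in units of $\log_2N$. The upper
endpoint tends to infinity as $p$ approaches $1/2$.

\begin{center}
\begin{tabular}{lccccc}
\toprule
Density $p$ & $2/5$ & $1/3$ & $1/4$ & $1/5$ & $1/8$\\
\midrule
Detectable above & $1.51$ & $1.26$ & $1.00$ & $0.86$ & $0.67$\\
Hard below & $33.96$ & $11.77$ & $4.82$ & $2.85$ & $1.24$\\
\bottomrule
\end{tabular}
\end{center}

\section{Reductions up to Indistinguishability}\label{sec:prelim}

The following properties are immediate from the definition of $\approx$. We chain them
only a constant number of times.

\begin{fact}\label{fact:basic}
Let $\mu,\nu,\xi$ be sequences of distributions on $n$-vertex graphs.
\begin{enumerate}
\item If $\TV(\mu,\nu)\to0$, then $\mu\approx\nu$.
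\item If $\mu\approx\nu$ and $\nu\approx\xi$, then $\mu\approx\xi$.
\item If $\mu\approx\nu$ and $\mA$ is a randomized polynomial-time map to graphs on
$n^{\Theta(1)}$ vertices, then $\mA(\mu)\approx\mA(\nu)$.
\end{enumerate}
\end{fact}

We also use the standard edge-by-edge reduction from planted clique to planted dense
subgraph. It allows the two densities to differ by a factor of at most $1/a$.

\begin{lemma}[One Level of Planting]\label{lem:pds}
Assume $\pr{pc}(a,\delta)$ and let $aq\le p\le q\le1$. If $k\le n^\delta$, then
$\mG(n,k,q,p)\approx\mG(n,p)$.
\end{lemma}

\begin{proof}
Let $s=(p-aq)/(1-a)$, so that $0\le s\le q$. Independently for each pair of vertices,
replace an edge by a $\Bern(q)$ bit and a non-edge by a $\Bern(s)$ bit. Since
$aq+(1-a)s=p$, this sends $\mG(n,a)$ to $\mG(n,p)$ and $\mG(n,k,a)$ to
$\mG(n,k,q,p)$.
\end{proof}

\section{Nested Planting}\label{sec:nested}

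\subsection{Embedding in a Sparser Graph}

For a graph $H$ on $n\le N$ vertices, $\pr{Embed}_{N,p}(H)$ is the following graph on
$[N]$. Choose a uniformly random injection of the vertices of $H$ into $[N]$ and copy
$H$ onto its image as an induced subgraph. Make every remaining pair an edge
independently with probability $p$. This is the embedding used in \cite{HS23,HS24},
except that we let $p$ be smaller than the density of $H$.

\begin{lemma}[Nesting]\label{lem:nest}
Assume $\pr{pc}(a,\delta)$. Let $aq\le p\le q\le1$ and
$N^{\Omega(1)}\le n\le N^\delta$. If $\mu\approx\mG(n,q)$, then
$\pr{Embed}_{N,p}(\mu)\approx\mG(N,p)$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:basic}(3) and then Lemma~\ref{lem:pds},
\[
\pr{Embed}_{N,p}(\mu)\approx\pr{Embed}_{N,p}(\mG(n,q))=\mG(N,n,q,p)\approx\mG(N,p).
\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:nested} and Corollary \ref{cor:monotone}}

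\begin{proof}[Proof of Theorem \ref{thm:nested}]
Let $n_0=N$ and $n_j=\lfloor n_{j-1}^\delta\rfloor$ for $1\le j\le r$, and put
$k=n_r=(1-o(1))N^{\delta^r}$. Let $q_j=p^{1-j/r}$. Then $q_0=p$, $q_r=1$ and
$aq_j\le q_{j-1}\le q_j$. Let $\mu_r=\mG(n_r,1)$ be the complete graph, and define
\[
\mu_{j-1}=\pr{Embed}_{n_{j-1},\,q_{j-1}}(\mu_j)\qquad\text{for } j=r,\dots,1.
\]
Lemma~\ref{lem:nest} and downward induction give $\mu_j\approx\mG(n_j,q_j)$ for every
$j$. So $\mN=\mu_0$ satisfies the first claim.

Unwinding the definition gives another way to sample $\mN$. Choose
$[N]=V_0\supseteq V_1\supseteq\dots\supseteq V_r$, where $V_j$ is a uniform
$n_j$-subset of $V_{j-1}$. Give each pair $e$ an independent uniform variable
$U_e\in[0,1]$. Include $e$ if $U_e\le q_j$, where $j$ is the largest index with
$e\subseteq V_j$. The pairs with $U_e\le p$ or $e\subseteq V_r$ form a subgraph
distributed as $\mG(N,k,p)$. All other edges lie inside $V_1$, which proves the second
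claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
Take $a=1/2$ and $r=\lceil\log_2(1/p)\rceil$. Then $2^{-r}>p/2$, so we may choose
$\delta<1/2$ with $\delta^r>p/2$. For large $N$, the clique in
Theorem~\ref{thm:nested} has more than $k$ vertices. Hence a sample of $\mN$ can be
coupled to contain a sample of $\mG(N,k,p)$. A monotone polynomial-size test $\phi$
therefore satisfies
\[
\bP_{\mG(N,k,p)}[\phi=1]\le\bP_{\mN}[\phi=1]=\bP_{\mG(N,p)}[\phi=1]+o(1),
\]
which is the first claim. A $k$-certifier always outputs $0$ on $\mN$. If it has
polynomial size, it thus outputs $0$ on $\mG(N,p)$ with probability $1-o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cert}}

Here no planted distribution is assumed to be hard. Instead we show that a certifier at
density $pq$ yields a certifier at density $p$ or one at density $q$.

\begin{lemma}[Splitting a Certifier]\label{lem:split}
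Let $k\le n\le N$ and $\epsilon\in(0,1)$. Suppose that $R$ is a $k$-certifier on $N$
vertices, of size $s$, with success at least $\epsilon$ at density $pq$. Then one of
the following exists, with size $\mathrm{poly}(s,N,1/\epsilon)$:
\begin{enumerate}
\item a $k$-certifier on $n$ vertices with success at least $\epsilon/4$ at density $q$;
\item an $n$-certifier on $N$ vertices with success at least $\epsilon/2$ at density $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a graph $G$ on $[N]$, let $f(G)=\bP[R(G\cap H)=1]$, where $H\sim\mG(N,q)$. If
$G\sim\mG(N,p)$, then $G\cap H\sim\mG(N,pq)$. So $\bE f(G)\ge\epsilon$, and hence
$\bP[f(G)\ge\epsilon/2]\ge\epsilon/2$.

Suppose first that some graph $G$ has an $n$-clique $V$ and satisfies
$f(G)\ge\epsilon/4$. By averaging, we can fix the pairs of $H$ that are not contained
in $V$ so that $R(G\cap H)=1$ with probability at least $\epsilon/4$ over the induced
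graph $H[V]\sim\mG(n,q)$. Hard-wire $G$ and these pairs, and view $R(G\cap H)$ as a
circuit with input $H[V]$. Every clique of $H[V]$ is a clique of $G\cap H$, so this
circuit is a $k$-certifier. This gives the first alternative.

Otherwise, $f(G)<\epsilon/4$ for every $G$ with an $n$-clique. We derandomize as in
\cite{Adl78}. Draw $L=\lceil64N^2/\epsilon^2\rceil$ independent graphs
$H_i\sim\mG(N,q)$ and set $\hat f(G)=L^{-1}\sum_iR(G\cap H_i)$. For a fixed $G$,
Hoeffding's inequality gives $|\hat f(G)-f(G)|\le\epsilon/8$ except with probability
$2e^{-2N^2}$. There are at most $2^{N^2/2}$ graphs $G$, so one choice of the $H_i$
works for all of them. Fix this choice and output $1$ exactly when
$\hat f(G)\ge3\epsilon/8$. The output is $0$ whenever $G$ has an $n$-clique, and it is
$1$ whenever $f(G)\ge\epsilon/2$. This gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cert}]
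Let $p<p'$. Taking the union with an independent random graph of density
$(p'-p)/(1-p)$ sends $\mG(n,p)$ to $\mG(n,p')$ and preserves cliques. Fixing the best
such graph turns a certifier at density $p'$ into one at density $p$ with at least the
same success. Thus $\rho(p)\le\rho(p')$.

For the product inequality we may assume that $\rho(p),\rho(q)>0$. Fix
$0<\alpha<\rho(p)$, $0<\beta<\rho(q)$ and $0<\gamma<\alpha\beta$. Suppose that $\gamma$
is not hard at density $pq$. Then there is an $\epsilon>0$ such that, for infinitely
many $N$, some polynomial-size $\lfloor N^\gamma\rfloor$-certifier has success at least
$\epsilon$. Put $n=\lfloor N^\alpha\rfloor$ and $k=\lfloor n^\beta\rfloor$. For large
$N$ we have $k\ge N^\gamma$, so these circuits are $k$-certifiers. One of the two
alternatives of Lemma~\ref{lem:split} occurs infinitely often. The first contradicts
the hardness of $\beta$ at density $q$, and the second contradicts the hardness of
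$\alpha$ at density $p$. Hence $\rho(pq)\ge\rho(p)\rho(q)$.

Finally, suppose that $\rho(a)>0$. Given $p$, choose $r$ with $a^r\le p$. Then
$\rho(p)\ge\rho(a^r)\ge\rho(a)^r>0$.
\end{proof}

\section{Reduction to the Standard Planted Distribution}\label{sec:absorb}

Lemma~\ref{lem:nest} compares the nested instance $\pr{Embed}_{N,p}(\mG(n,K,q))$ with
the null distribution. We now compare it with $\mG(N,K,p)$. In this comparison the
reduction chooses the clique itself, and the secret of its input is the location of the
other $n-K$ vertices of the intermediate subgraph.

Throughout this section $0<p<q<t<1$, and
\begin{equation}\label{eq:Lambda}
\Lambda=t\ln\frac qp+(1-t)\ln\frac{1-q}{1-p}=d(t\|p)-d(t\|q).
\end{equation}
This is an increasing function of $t$ that equals $d(q\|p)$ at $t=q$, so $\Lambda>0$.
Let $P=\Bern(p)^{\otimes K}$ and $Q=\Bern(q)^{\otimes K}$. For $x\in\{0,1\}^K$ with
$|x|$ ones, define
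\[
h(x)=e^{-K\Lambda}\cdot\frac{Q(x)}{P(x)}\cdot\mathbf 1\{|x|\le tK\}.
\]
The ratio $Q(x)/P(x)$ increases with $|x|$ and is at most $e^{K\Lambda}$ when
$|x|\le tK$. Thus $h(x)\in[0,1]$. The reduction is given in Figure~\ref{fig:absorb}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm} \pr{Absorb}

\smallskip
\textit{Inputs}: a graph $H$ on $w$ vertices, sizes $N$ and $K$, and parameters $p<q<t$
\begin{enumerate}
\item Sample $G\sim\mG(N,K,p)$ and let $S$ be its planted clique.
\item For each $v\notin S$, let $x_v\in\{0,1\}^K$ record the edges from $v$ to $S$.
Put $v$ in a set $W$ with probability $h(x_v)$, independently.
\item If $|W|\ge w$, choose a uniformly random injection of the vertices of $H$ into
$W$, and replace the subgraph of $G$ induced on its image by $H$.
\item Output $G$.
\end{enumerate}
\end{minipage}}
\caption{The reduction places its input on vertices that happen to have many neighbors
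in the clique. It never changes an edge that touches the clique.}
\label{fig:absorb}
\end{figure}

\begin{theorem}[Absorbing the Intermediate Subgraph]\label{thm:absorb}
Let $K<n\le N$. Put $m=n-K$, $\tau=e^{-Kd(t\|q)}$ and
$\lambda=(N-K)(1-\tau)e^{-K\Lambda}$. Suppose that $m\le w\le\lambda/2$ and
$m^2\le\lambda$. Then $\mA=\pr{Absorb}$ runs in $\mathrm{poly}(N)$ time and satisfies
\begin{gather*}
\mA(\mG(w,p))=\mG(N,K,p),\\
\TV\Big(\mA(\mG(w,m,q,p)),\ \pr{Embed}_{N,p}(\mG(n,K,q))\Big)
\le\frac4\lambda+\frac m{\sqrt\lambda}+m\tau .
\end{gather*}
\end{theorem}

\subsection{Rejection Sampling on Neighborhoods}

Let $T=\{x:|x|\le tK\}$ and $Q_T=Q(\,\cdot\mid T)$. The Chernoff bound gives
\begin{equation}\label{eq:trunc}
\TV(Q_T,Q)=1-Q(T)\le\tau .
\end{equation}

\begin{lemma}[Selected Neighborhoods]\label{lem:select}
Condition on $S$ in \pr{Absorb}. Each $v\notin S$ belongs to $W$ independently with
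probability $\pi=Q(T)e^{-K\Lambda}$. Given $W$, the vectors $x_v$ are independent. They
have law $Q_T$ for $v\in W$, and for $v\notin W$ they have the law $U$ determined by
\begin{equation}\label{eq:mix}
\pi Q_T+(1-\pi)U=P .
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(x_v,\mathbf 1\{v\in W\})$ are independent, and $x_v\sim P$. Moreover,
\[
\bP[x_v=x,\ v\in W]=P(x)h(x)=e^{-K\Lambda}Q(x)\mathbf 1\{x\in T\}=\pi Q_T(x).
\]
Summing over $x$ gives $\bP[v\in W]=\pi<1$. The remaining mass $P-\pi Q_T$ is the joint
law of $x_v$ and the event $v\notin W$.
\end{proof}

\subsection{Hiding Extra Selected Vertices}

The next lemma is a special case of the $\chi^2$ bound that \cite{BBH19} use to hide
diagonal entries.

\begin{lemma}[Forcing a Few Vertices]\label{lem:hide}
Let $W\subseteq[M]$ contain each element independently with probability $\pi\in(0,1)$.
Let $D$ be an independent uniform $m$-subset of $[M]$, and let $W'=W\cup D$. If
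$m^2\le M\pi$, then the laws of $W$ and $W'$ are within $m/\sqrt{M\pi}$ in total
variation. Given $W'$, the set $D$ is a uniform $m$-subset of $W'$.
\end{lemma}

\begin{proof}
For an $m$-set $A\subseteq B\subseteq[M]$ we have
\[
\bP[D=A,\ W'=B]=\binom Mm^{-1}\pi^{|B|-m}(1-\pi)^{M-|B|}.
\]
This does not depend on $A$, which proves the last claim. It also shows that the
likelihood ratio of $W'$ to $W$ at $B$ is $\pi^{-m}\,\bP[D\subseteq B]$. Let $D'$ be an
independent copy of $D$. The second moment of this ratio under the law of $W$ is
\[
\bE\,\pi^{-|D\cap D'|}
=\sum_{j=0}^m(\pi^{-1}-1)^j\,\bE\binom{|D\cap D'|}{j}
\le\sum_{j=0}^m\binom mj\Big(\frac m{M\pi}\Big)^j
\le e^{m^2/(M\pi)} .
\]
The first inequality holds because a fixed $j$-set lies in $D'$ with probability at
most $(m/M)^j$. Since $e^y\le1+2y$ on $[0,1]$, the $\chi^2$ divergence is at most
$2m^2/(M\pi)$. The total variation distance is at most half its square root.
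\end{proof}

\subsection{Proof of Theorem \ref{thm:absorb}}

The edges of $G$ with no endpoint in $S$ are independent $\Bern(p)$ bits. Given $S$,
they are independent of the vectors $x_v$, of $W$, and of the injection. If
$H\sim\mG(w,p)$, Step 3 replaces some of these bits by fresh $\Bern(p)$ bits. The output
therefore has law $\mG(N,K,p)$.

Now let $H\sim\mG(w,m,q,p)$ and put $M=N-K$. By \eqref{eq:trunc} we have
$M\pi\ge\lambda$. For a set $B\subseteq[N]\setminus S$ with $|B|\ge m$, define a random
graph $F(S,B)$ as follows.
\begin{enumerate}
\item Make $S$ a clique and choose a uniform $m$-subset $D$ of $B$.
\item For each $v\notin S$, draw its edges to $S$ independently, from $Q_T$ if $v\in B$
and from $U$ otherwise.
\item Include pairs inside $D$ with probability $q$, and all other pairs disjoint from
$S$ with probability $p$, independently.
\end{enumerate}
If $|B|<m$, let $F(S,B)$ be the empty graph. We pass from the output of $\mA$ to the
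target distribution in three steps.

First, condition on $S$ and $W$, and suppose that $|W|\ge w$. The injection carries the
planted set of $H$ to a uniform $m$-subset of $W$, independently of the vectors $x_v$.
By Lemma~\ref{lem:select}, the output then has the law of $F(S,W)$. The size $|W|$ is
binomial with mean $M\pi\ge\lambda\ge2w$, so Chebyshev's inequality gives
$\bP[|W|<w]\le4/\lambda$. Thus the output is within $4/\lambda$ of $F(S,W)$ in total
variation.

Second, replace $W$ by the set $W'$ of Lemma~\ref{lem:hide}, on the ground set
$[N]\setminus S$. By that lemma and data processing, this changes the law of the graph
by at most $m/\sqrt\lambda$. By the last claim of the lemma, we may generate $F(S,W')$
by first choosing $D$ uniformly in $[N]\setminus S$ and then adding each other vertex
outside $S$ to $W'$ independently with probability $\pi$. Given $S$ and $D$, the
neighborhoods in $S$ are then independent. They have law $Q_T$ for $v\in D$, and by
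\eqref{eq:mix} they have law exactly $P$ for $v\notin S\cup D$.

Third, replace $Q_T$ by $Q$ for the $m$ vertices of $D$. By \eqref{eq:trunc}, this
changes the law by at most $m\tau$. In the resulting graph, $S\cup D$ is a uniform
$n$-set and $S$ is a clique on a uniform $K$-subset of it. The other pairs inside
$S\cup D$ are edges with probability $q$, and all remaining pairs are edges with
probability $p$, independently. This is $\pr{Embed}_{N,p}(\mG(n,K,q))$. Adding the three
errors completes the proof. \qed

\section{Computational Barriers Below Density One Half}\label{sec:barriers}

\subsection{One Step Down in Density}

Combining the last two sections transfers hardness of the standard problem from density
$q$ to density $p$.

\begin{proposition}[Density Step]\label{prop:step}
Assume $\pr{pc}(a,\delta)$. Fix $0<p<q<t<1$ with $aq\le p$, and let $\Lambda$ be as in
\eqref{eq:Lambda}. Fix $c,\eta>0$ such that
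\begin{equation}\label{eq:cond}
\eta<c\cdot d(t\|q)\qquad\text{and}\qquad\frac\eta\delta+c\Lambda<1 .
\end{equation}
Consider any sequence of sizes with $N\to\infty$, $n=N^{\eta+o(1)}$ and
$K=(c+o(1))\ln N$. If $\mG(n,K,q)\approx\mG(n,q)$, then $\mG(N,K,p)\approx\mG(N,p)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:absorb} with $w=\lceil n^{1/\delta}\rceil=N^{\eta/\delta+o(1)}$.
The first condition in \eqref{eq:cond} gives
\[
m\tau\le N^{\eta-c\,d(t\|q)+o(1)}\to0 .
\]
We have $\lambda=N^{1-c\Lambda+o(1)}$, so the second condition gives $w/\lambda\to0$.
Since $\delta<1/2$, we also have $m\le m^2\le w$. Hence the hypotheses of the theorem
hold for large $N$, and its error bound tends to zero.

Because $m\le w^\delta$, Lemma~\ref{lem:pds} gives $\mG(w,p)\approx\mG(w,m,q,p)$. The
sizes $w$ and $N$ are polynomially related, so Fact~\ref{fact:basic} yields
\[
\mG(N,K,p)=\mA(\mG(w,p))\approx\mA(\mG(w,m,q,p))\approx\pr{Embed}_{N,p}(\mG(n,K,q)).
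\]
Finally, \eqref{eq:cond} implies $\eta<\delta$, so $n\le N^\delta$ for large $N$. By
Lemma~\ref{lem:nest}, the last distribution is indistinguishable from $\mG(N,p)$.
\end{proof}

\begin{corollary}\label{cor:onestep}
Assume $\pr{pc}(a,\delta)$ for some $\delta>0$, and let $a^2\le p<a$. For any sequence
with $N\to\infty$ and $K=(c+o(1))\ln N$, where $0<c<1/d(a\|p)$, we have
$\mG(N,K,p)\approx\mG(N,p)$.
\end{corollary}

\begin{proof}
Take $q=a$. As $t$ decreases to $a$, the quantity $\Lambda$ tends to $d(a\|p)$. So we
can fix $t>a$ with $c\Lambda<1$, and then \eqref{eq:cond} holds for a small enough
$\eta>0$. Let $n=\lceil N^\eta\rceil$. For large $N$ we have $K\le n^\delta$, so
$\mG(n,K,a)\approx\mG(n,a)$ by assumption. Now apply Proposition~\ref{prop:step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:detect}}

We use the identity $d(1/2\,\|\,p)=-\frac12\ln(4p(1-p))$. For $p\in[1/4,1/2)$, it shows
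that the theorem is Corollary~\ref{cor:onestep} with $a=1/2$.

Let $p\in[1/8,1/4)$ and put $q=2p\in[1/4,1/2)$. Then
$\theta(p)=4p(1-p)\cdot4q(1-q)$, so the hypothesis on $c$ reads
\[
c\,\big(d(1/2\,\|\,q)+d(1/2\,\|\,p)\big)<1 .
\]
The expression
\[
c\left(\frac{d(t\|q)}{\delta}+d(t\|p)-d(t\|q)\right)
\]
is continuous in $(t,\delta)$, and at $t=\delta=1/2$ it equals the left side above.
Fix $t>1/2$ and $\delta<1/2$ for which it is still less than $1$. The function
$d(\,\cdot\,\|q)$ is strictly increasing on $[q,1)$, so we can choose $\eta$ with
\[
c\cdot d(1/2\,\|\,q)<\eta<c\cdot d(t\|q).
\]
Both conditions in \eqref{eq:cond} now hold. Let $n=\lceil N^\eta\rceil$. Then
$K=(c/\eta+o(1))\ln n$ and $c/\eta<1/d(1/2\,\|\,q)$. Corollary~\ref{cor:onestep},
applied on $n$ vertices at density $q$, gives $\mG(n,K,q)\approx\mG(n,q)$.
Proposition~\ref{prop:step} with $a=1/2$ then gives $\mG(N,K,p)\approx\mG(N,p)$. \qed

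\section{Further Questions}\label{sec:open}

Three gaps separate our results from a complete answer to Question~\ref{q:main}.
\begin{itemize}
\item \textbf{Larger cliques for unrestricted tests.} The bound $c<1/d(1/2\,\|\,p)$ is
the limit of our argument. Above it, a Chernoff bound and a union bound give a
$\gamma>0$ such that, with high probability, no vertex of $\mG(N,K,p)$ outside the
clique has $(1/2-\gamma)K$ neighbors in it. An embedded instance of density $1/2$
contains many such vertices, and anyone who knows the clique can find them. Is there a
reduction that avoids creating these vertices?
\item \textbf{A detection gap at every density.} Each use of
Proposition~\ref{prop:step} at least squares the number of vertices, while the
statistical threshold falls only like $1/\ln(1/p)$. We did not optimize the cutoff
$1/8$, but we do not know how to obtain a gap for all small $p$.
\item \textbf{The exponent for certification.} Under the conjecture at density $1/2$,
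our results give $2^{-\lceil\log_2(1/p)\rceil}\le\rho(p)\le1/2$. Does $\rho(1/2)=1/2$
imply $\rho(p)=1/2$ for every constant $p$?
\end{itemize}

\end{document}
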